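\documentclass[a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title{On the shape of fractional ground states:\\ superharmonicity without convex level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that bounded positive solutions of $\Ds u=f(u)$ with zero exterior data are superharmonic, in any open set and for any $s\in(0,1)$, when $f$ is a smooth concave function with $f(0)\geq0$; the first eigenfunction is the linear case. We then show that the first eigenfunction of a long ellipsoid has a non-convex superlevel set if $n\geq3$, or if $n=2$ and $s\geq1/2$. In this range, Kulczycki's problem on power concavity therefore has a negative answer.
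\end{abstract}

\maketitle

\section{Introduction}

For $\sigma>0$, let $(-\Delta)^\sigma$ be the Fourier multiplier on $\R^n$ with symbol $|\xi|^{2\sigma}$. When the power is $s\in(0,1)$, it acts on regular functions as
\begin{align*}
\Ds u(x)=\mathrm{p.v.}\int_{\R^n}\big(u(x)-u(y)\big)J_n(x-y)\;dy,
\qquad
J_n(z):=\frac{4^s\Gamma(n/2+s)}{\pi^{n/2}|\Gamma(-s)|}\,|z|^{-n-2s},
\end{align*}
see \cite{DPV}. The associated bilinear form on $H^s(\R^n)$ is
\begin{align*}
\cE_n(u,v)=\frac12\int_{\R^n}\int_{\R^n}\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)J_n(x-y)\;dy\;dx
=\int_{\R^n}|\xi|^{2s}\,\widehat u\;\overline{\widehat v}\;d\xi,
\end{align*}
and the Dirichlet problem in an open set $\Omega$ is posed in
\begin{align*}
\cH^s_0(\Omega)=\big\{u\in H^s(\R^n):u=0\text{ a.e. in }\R^n\setminus\Omega\big\}.
\end{align*}
We say that $u\in\cH^s_0(\Omega)$ solves $\Ds u=F$ in $\Omega$ if $\cE_n(u,v)=\int_\Omega Fv$ for all compactly supported $v\in\cH^s_0(\Omega)$. If $\Omega$ is bounded, the lowest eigenvalue $\lambda$ is simple and has a positive eigenfunction $\phi$.

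Ba\~nuelos, Kulczycki, and M\'endez-Hern\'andez \cite[Conjecture 1.1]{BKM} conjectured that $\phi$ is concave when $\Omega$ is an interval, as was known for $s=\frac12$ \cite{BK}. This statement has two natural extensions to higher dimension.

The first one is superharmonicity. It was obtained for $1/s\in\mathbb N$ in \cite{KS,BD}. Abatangelo and Jarohs \cite{AJ} proved it, with the help of a computer, for $s\in(\frac12,1)$ in balls of dimension $n\leq11$. Recently De Nitti, Fern\'andez-Real, Grube, and Prasad \cite[Theorems 1.1 and 1.3]{DFGP} settled the conjecture. Among other things, they showed that in any open set
\begin{align}\label{linear}
(-\Delta)^\sigma\phi>\lambda^{\sigma/s}\phi\qquad\text{for }s\in(0,1),\ \sigma\in(s,1+s].
\end{align}
Our first result shows that this phenomenon does not depend on the linearity of the equation.

\begin{theorem}\label{thm:super}
Let $n\geq1$, $s\in(0,1)$, and let $\Omega\subset\R^n$ be open. Let $f\in C([0,\infty))\cap C^2((0,\infty))$ be concave with $f(0)\geq0$. Let $u\in\cH^s_0(\Omega)\setminus\{0\}$ be a bounded non-negative solution of $\Ds u=f(u)$ in $\Omega$. Then $u$ is positive and of class $C^2$ in $\Omega$, and
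\begin{align*}
-\Delta u>0\qquad\text{in }\Omega.
\end{align*}
More precisely, for every $\sigma\in(s,1]$,
\begin{align}\label{nonlinear}
(-\Delta)^\sigma u>f(u)\,\big(f'(u)\big)_+^{\sigma/s-1}\geq0\qquad\text{in }\Omega.
\end{align}
The same holds for $\sigma\in(1,1+s)$ at all points where $f'(u)\geq0$.
\end{theorem}

For $f(t)=\lambda t$, \eqref{nonlinear} is \eqref{linear}. The theorem also covers the sublinear Lane--Emden equations $f(t)=t^q$, $0\leq q<1$, and the logistic equation $f(t)=\mu t-t^2$. On an interval, all the corresponding solutions are strictly concave. The example $f\equiv1$ shows that \eqref{nonlinear} does not extend to $\sigma=1+s$.

The second extension is concavity, in a generalized sense, on convex domains. A positive function $u$ is \textit{$p$-concave} if $u^p/p$ is concave. For $p=0$ this is read as concavity of $\ln u$. For $p=-\infty$ it is read as convexity of all superlevel sets, and $u$ is then called \textit{quasiconcave}. The property becomes weaker as $p$ decreases. For the Laplacian, the first eigenfunction of a convex domain is log-concave \cite{BL}. Kulczycki \cite[Section 7]{Ku} posed the following problem for $n\geq2$ and $s\in(0,1)$:
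\begin{equation}\label{problem}
\text{Find $p=p(n,s)\in[-\infty,1]$ such that $\phi$ is $p$-concave for every bounded convex $\Omega$.}
\end{equation}
For the torsion function, Liu, Shi, and Zhang \cite{LSZ} have shown that the sharp exponent is $\frac1{2s}$. For $\phi$, it is proved in \cite[Corollary 1.6 and Proposition 1.7]{DFGP} that log-concavity holds in balls and fails, for large $L$, in the ellipsoids
\begin{align*}
E_L:=\Big\{(x,y)\in\R\times\R^{n-1}:\frac{x^2}{L^2}+|y|^2<1\Big\}.
\end{align*}
This leaves open every $p\in[-\infty,0)$, and in particular the convexity of the level sets. We show that no exponent works.

\begin{theorem}\label{thm:level}
Let $n\geq3$ and $s\in(0,1)$, or let $n=2$ and $s\in[\frac12,1)$. For all sufficiently large $L$, the first eigenfunction of $\Ds$ in $E_L$ has a non-convex superlevel set. In particular, \eqref{problem} has no solution.
\end{theorem}

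In the remaining case we have a partial answer.

\begin{theorem}\label{thm:plane}
Let $n=2$.
\begin{enumerate}
\item If $s\in(0,\frac12)$ and $p>-\frac1{4+2s}$, then for all sufficiently large $L$ the first eigenfunction in $E_L$ is not $p$-concave.
\item There are $s_0<\frac12$ and an ellipse whose first eigenfunction is not quasiconcave for any $s\in(s_0,\frac12]$.
\end{enumerate}
\end{theorem}

We do not know whether $\phi$ is quasiconcave in all planar convex domains when $s$ is small.

For Theorem \ref{thm:super} we borrow the two tools behind \eqref{linear} in \cite{DFGP}: the sign of $\Ds u$ outside $\Omega$, and a factorization of $(-\Delta)^\sigma-b^{\sigma/s}$ through $\Ds-b$. The new step is to choose $b$ depending on the point, as the slope of a tangent line to $f$. The defect in the resulting linear equation is no longer supported outside $\Omega$. However, it is non-negative and vanishes at the chosen point, and this is enough. The details are in Section \ref{sec:super}.

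For the other two theorems we study the integrals of $\phi$ over the cross-sections of $E_L$. In Section \ref{sec:set-up} we determine their polynomial tail up to constants. We then distinguish two cases:
\begin{itemize}
\item If $n+2s\geq3$, the central bulk of $\phi$ is much higher than the tail and drops to it abruptly. A superlevel set then consists of a wide body with two long narrower arms, and it cannot be convex. This is the content of Section \ref{sec:level}.
\item If $n=2$ and $s<\frac12$, our argument for this drop is not available, and we use the tail and continuity in $s$. This is the content of Section \ref{sec:plane}.
\end{itemize}
In the plane, the same threshold $s=\frac12$ is known to govern the spectral gap of thin domains, see Dyda and Kulczycki \cite{DK} and Chen \cite{Ch}. Appendix \ref{app:special} contains an integral representation, and Appendix \ref{app:eigen} an estimate for the first eigenvalue of $E_L$.

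\subsection{Notations}
We write $t_+=\max\{t,0\}$. The ball of $\R^n$ with center $X$ and radius $r$ is $B_r(X)$, and $B'_r$ is the ball of $\R^{n-1}$ centered at $0$. The letters $c,C$ stand for positive constants depending only on $n$ and $s$; any further dependence is shown by a subscript. We write $F\asymp G$ if $cG\leq F\leq CG$.

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

\subsection{The equation in the whole space}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $u$ is bounded and $\Ds u=F$ in $\Omega$ with $F$ bounded, then $u\in C^\beta_{\rm loc}(\Omega)$ for $\beta<2s$. If $F\in C^\gamma_{\rm loc}(\Omega)$, then $u\in C^\beta_{\rm loc}(\Omega)$ for $\beta<\gamma+2s$. See \cite[Section 2]{RS}.
\item[(F2)] If $0\leq u\in\cH^s_0(\Omega)\setminus\{0\}$ is continuous in $\Omega$ and $\Ds u\geq-\kappa u$ in $\Omega$ for a constant $\kappa$, then $u>0$ in $\Omega$. See \cite{JW}.
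\item[(F3)] In a smooth bounded domain the first eigenfunction is continuous in $\R^n$. In the unit ball it is bounded below by a positive multiple of $(1-|x|)^s$. See \cite{RS}.
\item[(F4)] If $u\geq0$ is bounded and continuous and $\Ds u\geq0$ in $B_\delta(X)$, then
\[
u(X)\geq c\,\delta^{2s}\int_{\R^n\setminus B_\delta(X)}\frac{u(Y)}{|X-Y|^{n+2s}}\;dY.
\]
This follows from the comparison principle and the explicit Poisson kernel of the ball \cite{Bu}.
\end{enumerate}

The next lemma is a Kato-type inequality. The truncation in its proof is the one in \cite[Proposition 2.2]{DFGP}.

\begin{lemma}\label{lem:kato}
Let $0\leq u\in\cH^s_0(\Omega)$ solve $\Ds u=F$ in $\Omega$, with $F$ bounded. For any non-negative $v\in H^s(\R^n)$ with compact support,
\begin{align*}
\cE_n(u,v)\leq\int_{\{u>0\}}Fv-\int_{\R^n\setminus\overline\Omega}v\,(J_n*u).
\end{align*}
\end{lemma}

\begin{proof}
For $\delta>0$ let $z=(v-u/\delta)_+$. Since $\cE_n(v-u/\delta,z)\geq\cE_n(z,z)$, we have
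\[
\cE_n(u,z)\leq\delta\big(\cE_n(v,z)-\cE_n(z,z)\big)\leq\frac\delta4\,\cE_n(v,v).
\]
The function $v-z=\min\{v,u/\delta\}$ is an admissible test function, so
\[
\cE_n(u,v)\leq\int_\Omega F\min\{v,u/\delta\}+\frac\delta4\,\cE_n(v,v).
\]
Letting $\delta\downarrow0$ gives $\cE_n(u,v)\leq\int_{\{u>0\}}Fv$. Apply this to $(1-\theta)v$, where $\theta\in C^\infty_c(\R^n\setminus\overline\Omega)$ and $0\leq\theta\leq1$. Then add the identity $\cE_n(u,\theta v)=-\int\theta v\,(J_n*u)$ and let $\theta$ increase to $1$ in $\R^n\setminus\overline\Omega$.
\end{proof}

\subsection{Linearization at a point}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Concavity and $f(0)\geq0$ give $f(u)\geq u\,f(\|u\|_\infty)/\|u\|_\infty$. Hence $u$ is continuous and positive in $\Omega$, by (F1) and (F2). Iterating (F1), we get $u\in C^\beta_{\rm loc}(\Omega)$ for all $\beta<2+2s$. In particular, $(-\Delta)^\sigma u$ is a continuous function in $\Omega$ for $\sigma<1+s$.

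Fix $x_0\in\Omega$ and let $t\mapsto a+bt$ be the tangent line to $f$ at $u(x_0)$. Then $b=f'(u(x_0))$, $f(t)\leq a+bt$ for all $t\geq0$, and $a\geq f(0)\geq0$. By Lemma \ref{lem:kato},
\[
\eta:=a+bu-\Ds u
\]
is a non-negative distribution on $\R^n$, hence a Radon measure. It is not zero. Otherwise the constant $a$ would belong to $H^{-s}(\R^n)$, so $a=0$ and $(|\xi|^{2s}-b)\widehat u=0$, which forces $u=0$. Inside $\Omega$ we have
\begin{align}\label{touch}
\eta=a+bu-f(u)\in C^2(\Omega),\qquad\eta(x_0)=0.
\end{align}

Let $u_\eps$ and $\eta_\eps\geq0$ be the standard mollifications. The function $a-\eta_\eps=(\Ds-b)u_\eps$ belongs to $H^k(\R^n)$ for every $k$. We apply to it the multiplier $\Psi(|\xi|^2)$ of Lemma \ref{lem:psi}. Denote by $K_t$ the kernel of $t(t-\Delta)^{-1}$, which is a strictly positive probability density, continuous outside the origin. Fourier inversion and Fubini's theorem give
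\begin{align}\label{representation}
(-\Delta)^\sigma u_\eps-b_+^{\sigma/s}u_\eps
=b_+^{\sigma/s-1}(a-\eta_\eps)+\int_0^\infty\big(K_t*\eta_\eps-\eta_\eps\big)\,w(t)\;dt
\qquad\text{in }\R^n.
\end{align}

Fix $\theta\in C^\infty_c(\Omega)$ with $0\leq\theta\leq1$ and $\theta(x_0)=1$. By \eqref{touch}, the functions $g_\eps=\theta\eta_\eps$ are bounded in $C^2(\R^n)$ for small $\eps$. Moreover $K_t*g_\eps-g_\eps=t^{-1}K_t*\Delta g_\eps$. Since $\eta_\eps\geq g_\eps$, with equality at $x_0$,
\[
\big(K_t*\eta_\eps-\eta_\eps\big)(x_0)\geq\big(K_t*g_\eps-g_\eps\big)(x_0)\geq-\frac{C_{\theta,\eta}}{1+t}.
\]
The right-hand side is integrable against $w(t)\,dt$, so Fatou's lemma applies to \eqref{representation} at $x_0$. For fixed $t$, \eqref{touch} and another use of Fatou's lemma give
\[
\liminf_{\eps\downarrow0}\big(K_t*\eta_\eps-\eta_\eps\big)(x_0)\geq\int_{\R^n}K_t(x_0-y)\;d\eta(y)>0.
\]
As $w>0$, we conclude that
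\[
(-\Delta)^\sigma u(x_0)>b_+^{\sigma/s}u(x_0)+b_+^{\sigma/s-1}a.
\]
The right-hand side is non-negative and equals $b_+^{\sigma/s-1}f(u(x_0))$.
\end{proof}

\section{Set-up of the proof of Theorems \ref{thm:level} and \ref{thm:plane}}\label{sec:set-up}

From now on $n\geq2$, $m:=n+2s$, and points are written as $(x,y)\in\R\times\R^{n-1}$. Let $(\lambda,\phi)$ be the first eigenpair of $E_L$, normalized by $\int\phi=1$. The cross-section of $E_L$ at $x$ has radius $h(x):=(1-x^2/L^2)_+^{1/2}$.

Theorem \ref{thm:level} and Theorem \ref{thm:plane}(1) are proved by contradiction. We therefore assume that
\begin{align}\label{absurd}
\text{$\phi$ is quasiconcave along a sequence $L\to\infty$,}
\end{align}
and all statements refer to large $L$ in this sequence. By simplicity, $\phi$ is even in $x$ and radial in $y$. By \eqref{absurd}, it is then non-increasing in $|x|$ and in $|y|$. Up to Section \ref{sec:conclusion}, this is the only use of \eqref{absurd}. We set
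\begin{align*}
A(x):=\int_{\R^{n-1}}\phi(x,y)\;dy,\qquad
M(\rho):=\int_{|x|>\rho}A(x)\;dx,\qquad
T(\rho):=\frac{L^2}{\rho^{m+2}}.
\end{align*}
The function $A$ is continuous, even, and non-increasing on $[0,\infty)$. For $\rho\geq e$, let
\begin{align*}
\omega(\rho):=\begin{cases}\rho^{-2}&\text{if }m>3,\\ \rho^{-2}\ln\rho&\text{if }m=3,\\ \rho^{1-m}&\text{if }m<3,\end{cases}
\qquad\text{so that}\qquad
\rho^{1-m}\leq\omega(\rho)\asymp\frac1{\rho^2}\int_1^\rho t^{2-m}\;dt.
\end{align*}
The function $\omega$ is decreasing and $\rho^{-2}\leq\omega(\rho)\leq\rho^{-1}$. Hence there is a unique $\ell=\ell(L)$ with
\begin{align}\label{ell}
\omega(\ell)=\frac{\ell^2}{L^2},\qquad\text{and it satisfies}\qquad L^{1/2}\leq\ell\leq L^{2/3}.
\end{align}
We will see that $\ell$ is the length of the bulk of $A$, and that $T$ is its tail.

\subsection{Reduction to one variable}
Let $(\nu,\psi)$ be the first eigenpair of $\Ds$ in $B_1'\subset\R^{n-1}$, with $\max\psi=1$. For $r\in[\frac12,1]$, the function $\psi_r=\psi(\cdot/r)$ is the first eigenfunction in $B'_r$, with eigenvalue $\nu r^{-2s}$. Given $0\leq\chi\in C^\infty_c(\R)$, define
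\begin{align*}
k(t,y)&:=\int_{\R^{n-1}}\psi_r(y')\,J_n(t,y-y')\;dy',\\
Q(x,y)&:=\int_0^\infty\big(\chi(x+t)+\chi(x-t)-2\chi(x)\big)\,k(t,y)\;dt.
\end{align*}
All bounds on $k$ and $Q$ below are for $|y|\leq1$, and they are uniform in $r$. We have
\begin{align}\label{k}
0\leq k(t,y)\leq Ct^{-1-2s}\quad\text{for }t>0,\qquad k(t,y)\asymp t^{-m}\quad\text{for }t\geq1.
\end{align}
Splitting the integral at $t=1$ and $t=\rho$, we obtain for any $\rho\geq e$
\begin{align}\label{Q1}
|Q|\leq C\big(\|\chi\|_\infty+\rho^2\|\chi''\|_\infty\big)\,\omega(\rho).
\end{align}
Moreover,
\begin{align}\label{Q2}
Q(x,y)\geq0\quad\text{if }\chi(x)=0,\qquad
Q(x,y)\asymp\int_\R\frac{\chi(x')}{|x-x'|^m}\;dx'\quad\text{if }\dist(x,\supp\chi)\geq1.
\end{align}

\begin{lemma}\label{lem:identity}
Let $u\in H^s(\R^n)$ have compact support. Set $U(y)=\int_\R\chi(x)u(x,y)\,dx$ and $v(x,y)=\chi(x)\psi_r(y)$. Then
\begin{align*}
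\cE_n(u,v)=\cE_{n-1}(U,\psi_r)-\int_{\R^n}u\,Q.
\end{align*}
\end{lemma}

\begin{proof}
Taking Fourier transforms shows that $U\in H^s(\R^{n-1})$ and $v\in H^s(\R^n)$. First replace $\psi_r$ by a mollification $\tilde\psi$, and call $\tilde v,\tilde Q$ the corresponding functions. Write
\[
\tilde v(x,y)-\tilde v(x',y')=\chi(x)\big(\tilde\psi(y)-\tilde\psi(y')\big)+\big(\chi(x)-\chi(x')\big)\tilde\psi(y').
\]
Since $J_n(t,y)$ is even in $t$ and $\int_\R J_n(t,y)\,dt=J_{n-1}(y)$, we get $\Ds\tilde v=\chi\,(-\Delta_y)^s\tilde\psi-\tilde Q$. Multiplying by $u$ and integrating gives the identity for $\tilde\psi$. Finally, $\tilde\psi\to\psi_r$ in $H^s(\R^{n-1})$ and uniformly. Hence $\tilde v\to v$ in $H^s(\R^n)$ and $\tilde Q\to Q$ uniformly.
\end{proof}

We now compare $E_L$ with an inner and with an outer cylinder.

\begin{proposition}\label{prop:cylinders}
Let $0\leq\chi\in C_c^\infty(\R)$ and $U(y)=\int_\R\chi(x)\phi(x,y)\,dx$. If $r\in[\frac12,1]$ and $r\leq h$ on $\supp\chi$, then
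\begin{align}\label{inner}
\int_{\R^n}\phi\,Q+\int_{|y|>r}U\,(J_{n-1}*\psi_r)\leq C(1-r)\int_\R\chi A.
\end{align}
Moreover, there is $K=K(n,s)\geq1$ such that, if $K\ell\leq\rho\leq L/2$, $\chi=0$ on $[-\rho,\rho]$, and $r=h(\rho)$, then
\begin{align}\label{outer}
\frac{\rho^2}{L^2}\int_\R\chi A\leq C\int_{\R^n}\phi\,Q.
\end{align}
\end{proposition}

\begin{proof}
The function $U$ is radially non-increasing and vanishes outside $B'_1$, so $\int_{B'_{1/4}}U\geq4^{1-n}\int U$. Since $\psi_r\geq c$ in $B'_{1/4}$, it follows that
\[
\int_{\R^{n-1}}U\psi_r\asymp\int_{\R^{n-1}}U=\int_\R\chi A.
\]
Let $v$ be as in Lemma \ref{lem:identity}. In the first case $v\in\cH^s_0(E_L)$. We use Lemma \ref{lem:identity}, and then Lemma \ref{lem:kato} for $\psi_r$ in dimension $n-1$:
\[
\lambda\int U\psi_r=\cE_n(\phi,v)\leq\nu r^{-2s}\int U\psi_r-\int_{|y|>r}U\,(J_{n-1}*\psi_r)-\int\phi\,Q.
\]
Lemma \ref{lem:eigen} gives $\nu r^{-2s}-\lambda\leq C(1-r)$, and \eqref{inner} follows.

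In the second case $U\in\cH^s_0(B'_r)$. We use Lemma \ref{lem:kato} for $\phi$, and then Lemma \ref{lem:identity}:
\[
\lambda\int U\psi_r\geq\cE_n(\phi,v)=\nu r^{-2s}\int U\psi_r-\int\phi\,Q.
\]
Lemma \ref{lem:eigen} gives $\nu r^{-2s}-\lambda\geq(s\nu\rho^2-C\ell^2)/L^2$. This is at least $c\rho^2/L^2$ if $K$ is large, and \eqref{outer} follows.
\end{proof}

The second term in \eqref{inner} is non-negative. We discard it until Section \ref{sec:conclusion}.

\subsection{The tail of the eigenfunction}

\begin{proposition}\label{prop:tail}
There is $K'=K'(n,s)\geq1$ such that
\begin{align}
M(\rho)&\leq C\ell^2/\rho^2&&\text{for }\rho>0,\label{concentration}\\
A(\rho)&\leq C\,T(\rho)&&\text{for }\rho\geq L^{3/4},\label{upper}\\
A(\rho)&\geq c\,T(\rho)&&\text{for }K'\ell\leq\rho\leq L/4.\label{lower}
\end{align}
\end{proposition}

\begin{proof}
Fix a smooth even $\chi_0$, non-decreasing on $[0,\infty)$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $K\ell\leq\rho\leq L/2$, we use \eqref{outer} with $\chi(x)=\chi_0(x/\rho)-\chi_0(x/L)$. By \eqref{Q1} and \eqref{ell}, $|Q|\leq C\omega(\rho)\leq C\ell^2/L^2$. By \eqref{Q2}, $Q\leq C\rho^{1-m}$ for $|x|\leq\rho/2$. Therefore
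\begin{align}\label{recursion}
M(2\rho)\leq C\,\frac{\ell^2}{\rho^2}\,M(\rho/2)+C\rho\,T(\rho)\qquad\text{for }K\ell\leq\rho\leq L/2.
\end{align}
We have $M\leq1$ and $\rho\,T(\rho)\leq\omega(\rho)L^2/\rho^2\leq\ell^2/\rho^2$. This proves \eqref{concentration} on $[2K\ell,L]$, and elsewhere it is trivial.

Inequality \eqref{upper} is trivial for $\rho>L$. Let $L^{3/4}\leq\rho\leq L$, so that $\ell^2/\rho^2\leq L^{-1/6}$ and $\rho\,T(\rho)\geq L^{1-m}$. Let $j=\lceil6(m-1)\rceil$. For large $L$ we may apply \eqref{recursion} successively at $\rho/4,\ldots,\rho/4^j$. We obtain
\[
\rho A(\rho)\leq M(\rho/2)\leq CL^{-j/6}+C\rho\,T(\rho)\leq C\rho\,T(\rho).
\]

For \eqref{lower}, use \eqref{concentration} to choose $K'$ with $M(K'\ell/2)\leq\frac12$. Apply \eqref{inner} with $r=h(2\rho)$ and $\chi=\chi_1(\cdot/\rho)$, where $0\leq\chi_1\in C^\infty_c((1,2))$ is fixed and not zero. By \eqref{Q2}, $Q\geq c\rho^{1-m}$ for $|x|\leq\rho/2$, and $Q\geq0$ for $x\notin[\rho,2\rho]$. Using \eqref{Q1} on $[\rho,2\rho]$, we get
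\[
c\rho^{1-m}-C\omega(\rho)\,\rho A(\rho)\leq\int\phi\,Q\leq C\,\frac{\rho^2}{L^2}\,\rho A(\rho).
\]
Since $\omega(\rho)\leq\ell^2/L^2\leq\rho^2/L^2$, this gives \eqref{lower}.
\end{proof}

The next lemma lets us pass from $A$ back to $\phi$.

\begin{lemma}\label{lem:pointwise}
If $x\geq2$, $\delta\in(0,1)$, and $B_\delta((x,y))\subset E_L$, then $\phi(x,y)\geq c\,\delta^{2s}A(x)$.
\end{lemma}

\begin{proof}
In (F4), keep only the integral over $[x-2,x-1]\times B_1'$. The points of this set have distance between $1$ and $3$ from $(x,y)$. Hence $\phi(x,y)\geq c\,\delta^{2s}\int_{x-2}^{x-1}A\geq c\,\delta^{2s}A(x)$.
\end{proof}

\section{The case \texorpdfstring{$n+2s\geq3$}{n+2s>=3}}\label{sec:level}

In this section $m\geq3$, which is exactly the assumption of Theorem \ref{thm:level}.

\subsection{The transition from the bulk to the tail}
We first show that $A$ is much larger than $T$ on the scale $\ell$. This is the only step that needs $m\geq3$.

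\begin{lemma}\label{lem:bulk}
For every fixed $R\geq1$, we have $A(R\ell)/T(R\ell)\to\infty$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. Take $0\leq\chi_0\in C^\infty_c((-R-2,R+2))$ with $\chi_0(\xi)=\cosh(\kappa\xi)$ for $|\xi|\leq R+1$. Set $\chi=\chi_0(\cdot/\ell)$ and $r=h((R+2)\ell)$, so that $1-r\leq(R+2)^2\omega(\ell)$. For $|x|\leq R\ell$,
\[
\chi(x+t)+\chi(x-t)-2\chi(x)\geq
\begin{cases}\kappa^2t^2\ell^{-2}\chi(x)&\text{if }0<t\leq\ell,\\ -2\chi(x)&\text{if }t>\ell.\end{cases}
\]
By \eqref{k}, it follows that $Q(x,y)\geq(c\kappa^2-C)\,\omega(\ell)\chi(x)$ for $|x|\leq R\ell$. For the other values of $x$ we use \eqref{Q1}. After division by $\omega(\ell)$, \eqref{inner} yields
\[
\big(c\kappa^2-C-C(R+2)^2\big)\int_{|x|\leq R\ell}\chi A\leq C_{R,\chi_0}\,M(R\ell).
\]
Choose $\kappa=\kappa(R)$ so that the bracket is at least $1$. Since $\chi\geq1$ on $[-R\ell,R\ell]$, we get $1-M(R\ell)\leq C_RM(R\ell)$, that is, $M(R\ell)\geq c_R$.

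By \eqref{concentration}, there is $R'>R$, independent of $L$, with $M(R'\ell)\leq c_R/2$. Then $2R'\ell\,A(R\ell)\geq c_R/2$, so $\ell A(R\ell)$ is bounded away from zero. On the other hand, \eqref{ell} and $m\geq3$ give
\[
\ell\,T(R\ell)\leq\ell\,T(\ell)=\frac{\ell^{1-m}}{\omega(\ell)}\longrightarrow0.\qedhere
\]
\end{proof}

Beyond the scale $\ell$, any bound on $A/T$ improves to a universal one within a short distance.

\begin{lemma}\label{lem:improve}
There is $C_*=C_*(n,s)$ with the following property. Suppose that, along a subsequence, $\rho=\rho(L)$ satisfies $\rho/\ell\to\infty$ and $\rho/L\to0$, and that $A(\rho)/T(\rho)$ is bounded. Then, along this subsequence,
\[
\limsup_{L\to\infty}\frac{A(\tau\rho)}{T(\rho)}\leq C_*\qquad\text{for every }\tau\in(1,2).
\]
\end{lemma}

\begin{proof}
Take $0\leq\chi_0\in C^\infty_c((1,\tau))$ with $\int\chi_0=1$, and let $\chi=\chi_0(\cdot/\rho)$. By \eqref{outer},
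\[
\frac{A(\tau\rho)}{T(\rho)}\leq C\rho^{m-1}\int\phi\,Q.
\]
We split the integral into three regions.
\begin{itemize}
\item For $x\leq\rho/2$, \eqref{Q2} gives $Q\leq C\rho^{1-m}$. This constant does not depend on $\chi_0$, because $\int\chi=\rho$.
\item For $\rho/2<x<\rho$ and for $x>2\rho$, \eqref{Q2} gives $Q\leq C_{\chi_0}\rho^{1-m}$. The integral of $\phi$ over this region is at most $M(\rho/2)$, which tends to $0$ by \eqref{concentration}.
\item By \eqref{Q1}, the region $\rho\leq x\leq2\rho$ contributes at most
\[
C_{\chi_0}\,\omega(\ell)\,\rho A(\rho)=C_{\chi_0}\,\frac{\ell^2}{\rho^2}\,\frac{A(\rho)}{T(\rho)}\,\rho^{1-m}=o(\rho^{1-m}).
\]
\end{itemize}
Since $\int\phi=1$, the sum is at most $(C+o(1))\rho^{1-m}$.
\end{proof}

\begin{proposition}\label{prop:jump}
There are $\rho_L\to\infty$, with $\rho_L/L\to0$, such that
\begin{align}
&A(x)\asymp T(\rho_L)&&\text{for }\rho_L\leq x\leq2\rho_L,\label{after}\\
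&A\big((1-\delta)\rho_L\big)/T(\rho_L)\to\infty&&\text{for every }\delta\in(0,\tfrac12).\label{before}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $C_*$ is larger than the constant in \eqref{upper}. Set
\[
\rho_L:=\max\big\{\rho>0:A(\rho)\geq2^{m+2}C_*T(\rho)\big\}.
\]
By Lemma \ref{lem:bulk} and \eqref{upper}, this is well defined, $\rho_L/\ell\to\infty$, and $\rho_L\leq L^{3/4}$. By continuity,
\begin{align}\label{contact}
A(\rho_L)=2^{m+2}C_*T(\rho_L).
\end{align}
Together with the monotonicity of $A$ and \eqref{lower} at $2\rho_L$, this proves \eqref{after}.

If \eqref{before} fails for some $\delta$, then Lemma \ref{lem:improve} applies along a subsequence with $\rho=(1-\delta)\rho_L$ and $\tau=(1-\delta)^{-1}$. It gives $\limsup A(\rho_L)/T(\rho_L)\leq(1-\delta)^{-m-2}C_*$, which contradicts \eqref{contact}.
\end{proof}

\subsection{A non-convex superlevel set}\label{sec:conclusion}

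\begin{proof}[Proof of Theorem \ref{thm:level}]
Assume \eqref{absurd} and write $\rho=\rho_L$. By \eqref{after}, the level
\[
t:=\phi(2\rho,0)\geq A(2\rho)/|B_1'|
\]
is at least $t_0:=c_0T(\rho)$, for some $c_0=c_0(n,s)>0$. Fix $\delta\in(0,\frac1{10})$. By \eqref{before} and Lemma \ref{lem:pointwise}, used with radius $\delta/2$, for large $L$ we have
\[
\phi\big((1-\delta)\rho,y\big)\geq t_0\qquad\text{for }|y|\leq1-\delta.
\]
The convex set $\{\phi\geq t_0\}$ then contains the cone with this base and with vertex $(2\rho,0)$. Since $(1-\delta)^2/(1+\delta)\geq1-3\delta$, we obtain
\begin{align}\label{wide}
\phi\geq c_0T(\rho)\qquad\text{in }[\rho,(1+\delta)\rho]\times B'_{1-3\delta}.
\end{align}

We show that \eqref{inner} does not allow $\phi$ to be this large so close to the boundary. Take $r=1-4\delta$ and $\chi=\chi_0(\cdot/\rho)$, where $0\leq\chi_0\in C^\infty_c((1,1+\delta))$ and $\int\chi_0=1$. For large $L$ we have $r\leq h$ on $\supp\chi$.

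Let $|y|=r+d$ with $0<d<\delta$. On the ball of $\R^{n-1}$ with center $(r-d)y/|y|$ and radius $d/2$, (F3) gives $\psi_r\geq cd^s$. This ball lies within distance $3d$ of $y$. Hence $(J_{n-1}*\psi_r)(y)\geq cd^{-s}$. Moreover, $U(y)\geq c_0\rho\,T(\rho)$ by \eqref{wide}. Therefore
\[
\int_{|y|>r}U\,(J_{n-1}*\psi_r)\geq c\,\delta^{1-s}\rho\,T(\rho).
\]
For the other two terms of \eqref{inner}, we use \eqref{Q1}, \eqref{Q2}, and \eqref{after}:
\[
\int\phi\,Q\geq-C_{\chi_0}\,\omega(\rho)\,\rho\,T(\rho),\qquad(1-r)\int\chi A\leq C\delta\rho\,T(\rho).
\]
After division by $\rho\,T(\rho)$, \eqref{inner} becomes
\[
c\,\delta^{1-s}\leq C\delta+C_{\chi_0}\,\omega(\rho).
\]
Letting $L\to\infty$, we get $c\leq C\delta^s$ with $c,C$ independent of $\delta$. This is false for small $\delta$, so \eqref{absurd} cannot hold.
\end{proof}

\section{The two-dimensional case: \texorpdfstring{$s<1/2$}{s<1/2}}\label{sec:plane}

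\begin{proof}[Proof of Theorem \ref{thm:plane}(1)]
Here $m+2=4+2s$. It suffices to treat $p<0$, so that $\gamma:=-p(m+2)\in(0,1)$. Suppose that $\phi$ is $p$-concave along a sequence $L\to\infty$. Then \eqref{absurd} holds and Section \ref{sec:set-up} applies.

For $2\leq x\leq L/4$ we have $\phi(x,\frac12)\asymp A(x)$. Indeed, the lower bound is Lemma \ref{lem:pointwise} with $\delta=\frac14$, and the upper bound follows from monotonicity in $|y|$. By Proposition \ref{prop:tail}, the convex function $\Phi(x)=L^{-2p}\phi(x,\frac12)^p$ satisfies
\[
c_p\,x^\gamma\leq\Phi(x)\leq C_p\,x^\gamma\qquad\text{for }L^{3/4}\leq x\leq L/4.
\]
Let $x_1=L^{3/4}$, $x_2=L^{7/8}$, and $x_3=L/4$. Convexity and positivity give $\Phi(x_2)\leq\Phi(x_1)+\frac{x_2}{x_3}\Phi(x_3)$. Hence
\[
\frac{c_p}{C_p}\leq\Big(\frac{x_1}{x_2}\Big)^\gamma+\Big(\frac{x_2}{x_3}\Big)^{1-\gamma}.
\]
The right-hand side tends to $0$ as $L\to\infty$, a contradiction.
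\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(2)]
Denote by $(\lambda_s,\phi_s)$ the first eigenpair of $\Ds$ in $E_L$, now normalized in $L^2$. By Theorem \ref{thm:level}, we can fix $L$ so that $\phi_{1/2}$ is not quasiconcave. Suppose that $\phi_{s_k}$ is quasiconcave for a sequence $\frac14\leq s_k\uparrow\frac12$.

Using $\phi_{1/2}$ in the Rayleigh quotient and Jensen's inequality, we get $\lambda_{s_k}\leq\lambda_{1/2}^{2s_k}$. Thus $(\phi_{s_k})$ is bounded in $\cH^{1/4}_0(E_L)$, and a subsequence converges in $L^2$ and a.e.\ to some $u\geq0$ with $\|u\|_{L^2}=1$. Fatou's lemma gives $\int|\xi|\,|\widehat u|^2\leq\lambda_{1/2}$, so $u=\phi_{1/2}$ by simplicity. It follows that
\[
\phi_{1/2}\Big(\frac{X+Y}2\Big)\geq\min\big\{\phi_{1/2}(X),\phi_{1/2}(Y)\big\}
\]
for almost every pair $(X,Y)$, and by continuity for every pair. The closed sets $\{\phi_{1/2}\geq t\}$ are then convex, against the choice of $L$.
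\end{proof}

\appendix

\section{A special function}\label{app:special}

The next lemma says that a certain quotient is a complete Bernstein function. For $b>0$ this is contained in \cite[Proposition 3.2]{DFGP}, and the case $b>0$, $\sigma=1$ was used earlier by Kwa\'snicki \cite{Kw}. We give a direct proof that includes $b\leq0$.

\begin{lemma}\label{lem:psi}
Let $\sigma\in(s,1+s)$ and $b\in\R$, with $b\geq0$ if $\sigma>1$. There is a function $w>0$ on $(0,\infty)$, with $\int_0^\infty\frac{w(t)}{1+t}\,dt<\infty$, such that
\begin{align*}
\Psi(z):=\frac{z^\sigma-b_+^{\sigma/s}}{z^s-b}=b_+^{\sigma/s-1}+\int_0^\infty\frac z{z+t}\,w(t)\;dt\qquad\text{for }z>0.
\end{align*}
\end{lemma}

\begin{proof}
In $\mathbb C\setminus(-\infty,0]$ the denominator vanishes only when $b>0$ and $z=b^{1/s}$, and this singularity is removable. So $G(z)=(\Psi(z)-b_+^{\sigma/s-1})/z$ is holomorphic there, and it extends continuously to both sides of $(-\infty,0)$. It is $O(|z|^{\min\{s,\sigma-s\}-1})$ at $0$ and $O(|z|^{\sigma-s-1})$ at infinity. Cauchy's formula on a keyhole contour gives $G(z)=\int_0^\infty\frac{w(t)}{z+t}\,dt$, with an absolutely convergent integral and
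\[
w(t)=\frac{\operatorname{Im}\Psi(-t+i0)}{\pi t}
=\frac{t^{\sigma+s}\sin\big(\pi(\sigma-s)\big)-b\,t^\sigma\sin(\pi\sigma)+b_+^{\sigma/s}\,t^s\sin(\pi s)}{\pi t\,|t^se^{i\pi s}-b|^2}.
\]
This is positive whenever $b\sin(\pi\sigma)\leq0$. The only other case is $b>0$ and $\sigma<1$. There, set $\zeta=t^\sigma e^{i\pi\sigma}$, $\beta=b^{\sigma/s}$, and $\theta=s/\sigma\in(0,1)$. Then
\[
\frac1{\Psi(-t+i0)}=\frac{\zeta^\theta-\beta^\theta}{\zeta-\beta}=\theta\int_0^1\big(\beta+\tau(\zeta-\beta)\big)^{\theta-1}\;d\tau.
\]
As $\operatorname{Im}\zeta>0$, the integrand has negative imaginary part for $\tau>0$. Hence $w(t)>0$ in this case too.
\end{proof}

\section{The first eigenvalue of a long ellipsoid}\label{app:eigen}

We keep the notation of Section \ref{sec:set-up}. From that section we use only \eqref{ell}, \eqref{Q1}, and Lemma \ref{lem:identity}.

\begin{lemma}\label{lem:eigen}
For large $L$, we have $\nu\leq\lambda\leq\nu+C\ell^2/L^2$.
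\end{lemma}

\begin{proof}
Dropping the first component of $\xi$ in the symbol, we get
\[
\cE_n(\phi,\phi)\geq\int_\R\cE_{n-1}\big(\phi(x,\cdot),\phi(x,\cdot)\big)\;dx\geq\nu\int_{\R^n}\phi^2,
\]
which is the lower bound.

For the upper bound, fix $0\leq\chi_0\in C^\infty_c((-1,1))$, not zero. Let $\chi=\chi_0(\cdot/\ell)$, $r=h(\ell)$, and $v(x,y)=\chi(x)\psi_r(y)$. Then $v\in\cH^s_0(E_L)$ and $\int v\asymp\ell\asymp\int v^2$. By Lemma \ref{lem:identity} with $u=v$, and by \eqref{Q1},
\[
\lambda\int v^2\leq\cE_n(v,v)=\nu r^{-2s}\int v^2-\int v\,Q\leq\big(\nu r^{-2s}+C\omega(\ell)\big)\int v^2.
\]
The claim follows from $r^{-2s}\leq1+C\ell^2/L^2$ and \eqref{ell}.
\end{proof}

\end{document}
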